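# Causality from two-time boundary conditions, for any number of interacting particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulman derived macroscopic causality and entropy increase from low-entropy conditions at two times, for a fixed mixing system as the time between the conditions tends to infinity. I obtain both with a separation $T$ that does not depend on the number of particles. The dynamics is deterministic, volume preserving and uniformly hyperbolic. The interactions may be nonlinear and need not be weak. The logarithm of the measure of the solution set is the sum of the contributions from the two ends, with an error per particle that decays faster than any power of $T$. Precursors then vanish uniformly in the particle number, even for perturbations that move every particle. An example shows that mixing alone does not give these conclusions.

## 1. Introduction

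Fix the macroscopic state of a system at times $0$ and $T$. Solve this boundary value problem twice, with and without a kick at an intermediate time. Following Schulman [1], I speak of *causality* if the two macroscopic histories differ on only one side of the kick. A difference on the other side is a *precursor*.

Developing a proposal of Gold [2], Schulman showed that for mixing dynamics both causality and entropy increase are directed from each boundary time into the interior. His argument rests on the decorrelation
$$\mu(\epsilon_0\cap\phi^{-T}\epsilon_T)\approx\mu(\epsilon_0)\,\mu(\epsilon_T)\tag{1}$$
of the boundary sets. It holds as $T\to\infty$ with the system, the sets and the perturbation fixed.

For a macroscopic body one needs the opposite order of limits. With $N$ particles the boundary sets have measure exponentially small in $N$, a point Zeh stressed in questioning the realism of the models [3]. The decorrelation time suggested in [1], minus the logarithm of the volume of a coarse grain, is then proportional to $N$. An ideal gas can be treated one particle at a time, but an interacting gas cannot. Ordinary decay of correlations does not settle the matter either: at fixed $T$ its additive error exceeds both sides of (1) once $N$ is large.

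Two-time conditions have been analyzed explicitly for the Kac ring and a torus automorphism [4], and more recently for stochastic models [5,6]. For deterministic coupled maps, the estimates uniform in $N$ that I know from the literature require weak coupling [7–9]. Linearly coupled cat maps can be handled by Fourier series [10]. At strong coupling, maps that do not preserve volume can have phase transitions [11,12]. None of these works gives (1) or causality, uniformly in $N$, for nonlinearly interacting deterministic particles.

I will prove that, for the systems defined below,
$$\frac1{2N}\left|\log\frac{\mu(\epsilon_0\cap\phi^{-T}\epsilon_T)}{\mu(\epsilon_0)\mu(\epsilon_T)}\right|\le T^{-k}$$
for every $k$ and all nonempty unions of coarse-graining cells, once $T$ exceeds a threshold independent of $N$. The threshold is logarithmic in the resolution of the cells, and this order is optimal. Entropy increase and causality follow, also uniformly in $N$. Causality holds for typical individual solutions, which addresses another objection in [3].

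Sec. 2 sets out the framework and Sec. 3 proves the decorrelation estimate. Entropy is treated in Sec. 4 and causality in Sec. 5. Sec. 6 gives examples that mark the limits of the results. Two appendices verify the hypotheses for interacting cat maps and supply a concentration inequality.

## 2. Framework and notation

Each particle lives on a unit two-torus. Phase space is $\Omega=\mathbb R^n/\mathbb Z^n$ with $n=2N$, and $\mu$ is Lebesgue measure. The dynamics is a $\mu$-preserving $C^2$ diffeomorphism $\phi$.

The distances $d_1(x,y)$ and $d_\infty(x,y)$ are the *average* and the maximum of the $n$ coordinate distances. The Euclidean norm is $|\cdot|$, and $\|\cdot\|_q$ is the usual $\ell^q$ or $L^q$ norm. For a matrix, $\|\cdot\|$ is the largest absolute row or column sum. It bounds the operator norm on every $\ell^q$.

I make two assumptions, with constants $0<\theta<1$ and $\Lambda\ge1/\theta$.

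**(R) Regularity.** For $\Phi=\phi^{\pm1}$, the arrays $\sup|\partial_j\Phi_i|$ and $\sup|\partial_j\partial_l\Phi_i|$ have sums at most $\Lambda$ when any one index is held fixed.

**(H) Hyperbolicity.** There are subspaces $E_\pm\subset\mathbb R^n$ with the following property. For any integers $a<b$, any points $x_a,\dots,x_{b-1}$ and any vectors $w_{a+1},\dots,w_b$, the problem
$$v_{t+1}=D\phi(x_t)v_t+w_{t+1},\qquad v_a\in E_-,\quad v_b\in E_+\tag{2}$$
has a unique solution $v_t=\sum_sR_{ts}w_s$, and $\|R_{ts}\|\le\Lambda\theta^{|t-s|}$.

Condition (H) is a strong form of the Anosov property, since it is required along arbitrary sequences of points. By (R), $\phi^{\pm1}$ are $\Lambda$-Lipschitz for both distances. By the chain rule, a composition of $m$ such maps and of translations obeys the bounds in (R) with a constant $\Lambda_m$.

Throughout, constants depend only on $\Lambda$, $\theta$ and the parameters shown as subscripts. **They never depend on $N$.** I put $c=\frac1{32}\log(1/\theta)$.

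*Interacting cat maps*

The main example is the kicked Hamiltonian system
$$p'=p+\nabla V(q),\qquad q'=q+p'\pmod 1.\tag{3}$$
Here $V(q)$ is $\frac12q\cdot Bq$, with $B$ a symmetric integer matrix, plus a periodic $C^3$ function. The choice $V=\frac12|q|^2$ gives the ideal gas of cat maps used in [1].

Appendix A verifies (R) and (H) for every uniformly convex finite-range lattice potential with bounded second and third derivatives, and for a class of long-range potentials. For instance, on a $d$-dimensional periodic lattice of even side one may take
$$V=\frac\alpha2\sum_iq_i^2+\frac J{4\pi^2}\sum_{\langle ij\rangle}\cos2\pi(q_i-q_j),\qquad \alpha\in\mathbb N,\quad 0\le J<\frac\alpha{4d}.\tag{4}$$
At $J=\alpha/4d$ the fixed point at the origin ceases to be hyperbolic. The results thus cover all couplings up to the first loss of hyperbolicity.

*Macroscopic notions*

Cut each coordinate circle into $G\ge2$ equal arcs. This divides $\Omega$ into *cells* $\Delta$ of side $1/G$, and each one-particle torus into $G^2$ *grains*. As in [1], the coarse-grained entropy is
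$$S(\nu)=-\sum_\Delta\nu(\Delta)\log\frac{\nu(\Delta)}{\mu(\Delta)}\le0 .$$

A *macrostate* is a nonempty set of one of two kinds. Either each particle is confined to its own prescribed union of grains, or the number of particles in each grain is prescribed.

A *macroscopic observable* is a function $M$ that is 1-Lipschitz for $d_1$. Up to a constant factor, this includes spatial averages of Lipschitz local quantities. The macroscopic distance between two distributions is
$$W(\nu,\nu')=\sup_M|\nu(M)-\nu'(M)|.$$
By Kantorovich duality, it is also the least mean value of $d_1$ over couplings of $\nu$ and $\nu'$.

Write $H(\nu|\pi)=\int\log(d\nu/d\pi)\,d\nu\ge0$ for the relative entropy. If $\pi$ is uniform on a macrostate, and in particular if $\pi=\mu$, then (Appendix B)
$$\pi\{|M-\pi(M)|>s\}\le2e^{-ns^2},\qquad W(\nu,\pi)\le\sqrt{H(\nu|\pi)/n}.\tag{5}$$

*Standard inequalities*

I use the Gibbs inequality
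$$\nu(F)\le H(\nu|\pi)+\log\pi(e^F).\tag{6}$$
Let $K_\sigma$ be convolution on $\Omega$ with a centered Gaussian of covariance $\sigma^2\mathbf 1$. For a smooth positive probability density $\rho$, put $H(\rho)=\int\rho\log\rho$ and $I(\rho)=\int|\nabla\rho|^2/\rho$. Then
$$\frac d{d\sigma}H(K_\sigma\rho)=-\sigma I(K_\sigma\rho),\qquad I(K_\sigma\rho)\le I(\rho),\tag{7}$$
$$H(\rho)\le I(\rho),\qquad W_2(\rho\mu,\mu)^2\le H(\rho).\tag{8}$$
Here $W_2^2$ is the least mean squared Euclidean distance over couplings. Relations (8) are the logarithmic Sobolev and Talagrand inequalities for the unit torus, with nonoptimal constants valid in every dimension [13,14]. The second holds for arbitrary densities.

## 3. Decorrelation of the boundary conditions

**Theorem 1.** *For each $k\ge1$ there is a $\tau_k$ with the following property. Let $s_0<\dots<s_\ell$ be times with gaps at least $\tau\ge\tau_k$, where $\ell\ge1$. Let $A_0,\dots,A_\ell$ be Borel sets. Let $A^+$ be the $d_\infty$-neighborhood of $A$ of radius $\theta^{\tau/4}$, and $A^-$ the set of points whose ball of that radius lies in $A$. Then*
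$$e^{-\ell n\tau^{-k}}\prod_j\mu(A_j^-)\le\mu\Big(\bigcap_j\phi^{-s_j}A_j\Big)\le e^{\ell n\tau^{-k}}\prod_j\mu(A_j^+).\tag{9}$$
*If each $A_j$ is a union of cells of a grid with side at least $e^{-c\tau}$, the superscripts may be dropped.*

The proof adds a very small noise, shows that the noisy system forgets its past, and removes the noise by shadowing.

Several of the ideas have precedents. The enhancement of small noise by chaotic motion is well studied in fixed dimension [15,16], and I borrow from there the comparison of dissipation with motion toward small scales. The use of both time directions goes back to Hopf. The passage from entropy to $L^q$ norms is the duality of [17]. The main new step is Lemma 1, which replaces any appeal to mixing by an inequality free of the dimension.

*The noisy system*

Consider
$$X_{t+1}=\phi(X_t+\zeta_t)+\zeta'_t,\qquad 0\le t<u.\tag{10}$$
Under the law $\mathbb P$, $X_0$ is uniform and the $\zeta_t,\zeta_t'$ are independent centered Gaussian vectors of covariance $\delta^2\mathbf 1$. Since $\phi$ preserves $\mu$, each $X_t$ is uniform and independent of the whole noise sequence. The transition operator is $P=K_\delta UK_\delta$, where $Ug=g\circ\phi$.

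Given smooth positive functions $f,g$, define the two-time law
$$d\mathbb Q=Z^{-1}f(X_0)g(X_u)\,d\mathbb P,\qquad Z=\int fP^ug .$$
Until the end of Lemma 2, $E$ denotes expectation under $\mathbb Q$. Put $f_t=Z^{-1}P^{*t}f$ and $g_t=P^{u-t}g$. Then $X_t$ has density $\rho_t=f_tg_t$. Set
$$H_t=H(\rho_t),\qquad D_t(\sigma)=H_t-H(K_\sigma\rho_t),\qquad I_t(\sigma)=\sigma^2I(K_\sigma\rho_t).$$
Thus $D_t(\sigma)$ is the information held below scale $\sigma$. By (7), $D_t'(\sigma)=I_t(\sigma)/\sigma$.

Let $h(a,b)$ be the relative entropy of $\mathbb Q$ with respect to $\mathbb P$ on the positions and noises between times $a$ and $b$. It increases with the interval, and $h(t,t)=H_t$. The density on this interval is $f_a(X_a)g_b(X_b)$, so
$$h(a,b)=E\log f_a(X_a)+E\log g_b(X_b).$$
With $e_t=2h(t,t+1)-H_t-H_{t+1}\ge0$, it follows that
$$\sum_{t=a}^{b-1}e_t=2h(a,b)-H_a-H_b,\qquad h(0,t)+h(t,u)=h(0,u)+H_t.\tag{11}$$

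The $e_t$ control the information below the noise scale. Under $\mathbb Q$, the conditional mean of $\zeta_t$ given $X_t$ is $\delta^2\nabla\log g_t(X_t)$. By (6), a law with mean $z$ has relative entropy at least $|z|^2/2\delta^2$ with respect to the centered Gaussian. The chain rule for relative entropy therefore gives
$$\tfrac12\delta^2E|\nabla\log g_t(X_t)|^2\le h(t,t+1)-H_t\le e_t .$$
Using $\zeta'_{t-1}$ in the same way gives $\frac12\delta^2E|\nabla\log f_t(X_t)|^2\le e_{t-1}$. Hence, by (7),
$$D_t(\delta)\le\tfrac12\delta^2I(\rho_t)\le2(e_{t-1}+e_t),\qquad 0<t<u.\tag{12}$$

*Information moves to small scales*

Information at one scale must appear at a much smaller scale, either earlier or later.

**Lemma 1.** *Let $m,p\ge1$ be integers, $m\le t\le u-m$, and $\sigma\le\theta^{2m}\Lambda_m^{-2}$. Put $\sigma'=\theta^m\sigma$. Then*
$$I_t(\sigma)\le56\Lambda^2\Big[D_{t-m}(\sigma')+D_{t+m}(\sigma')+\sum_{s=t-m}^{t+m-1}e_s\Big]+C_p\sigma^pn .\tag{13}$$
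*The constant $C_p$ does not depend on $m$.*

*Proof.* Adjoin, under both laws, independent standard Gaussian vectors $\xi,\xi'$. Put $Y=X_t+\sigma\xi$ mod 1. Gaussian integration by parts gives
$$b(Y):=E[\xi\mid Y]=-\sigma\nabla\log K_\sigma\rho_t(Y).$$
Thus $E[b\cdot\xi]=E|b|^2=I_t(\sigma)$. By Jensen's inequality, $E\|b\|_q^q\le C_qn$.

*Splitting $b$.* Fix the noises between times $t-m$ and $t+m$, and let $\Phi_\pm$ be the resulting maps $X_t\mapsto X_{t\pm m}$. Solve (2) on this interval along the noisy orbit that passes through $Y$ at time $t$. Use the single source $w_t=\beta b(Y)$, where $\beta=1/(28\Lambda^2)$, and call the solution $z_s$.

Put $v_+=z_t$ and $v_-=\beta b-z_t$. Then $D\Phi_\pm(Y)v_\pm=\pm z_{t\pm m}$, and (H) gives
$$v_++v_-=\beta b,\qquad \|v_\pm\|_q\le2\Lambda\beta\|b\|_q,\qquad |D\Phi_\pm(Y)v_\pm|\le\Lambda\theta^m\beta|b|.\tag{14}$$
The vectors $v_\pm$ depend only on $Y$ and on the noises in the interval.

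*A change of variables.* Choose one sign and write $v,\Phi$ for $v_\pm,\Phi_\pm$. Define
$$Y'=\Phi(X_t)+\sigma'\xi'\ \text{ mod }1,\qquad v'=\theta^{-m}\int_0^1D\Phi(X_t+s\sigma v)\,v\,ds .$$
At fixed noise, the map
$$(X_t,\xi,\xi')\mapsto(X_t+\sigma v,\ \xi-v,\ \xi'-v')$$
leaves $Y$ and $Y'$ unchanged. It preserves Lebesgue measure, because in the coordinates $(Y,\xi,\xi')$ it is a triangular shear. It multiplies the Gaussian density by $e^F$, where
$$F=v\cdot\xi-\tfrac12|v|^2+v'\cdot\xi'-\tfrac12|v'|^2 .$$
Under $\mathbb P$ the point $Y'$ is uniform. Under $\mathbb Q$ it has density $\chi=K_{\sigma'}\rho_{t\pm m}$. The change of variables shows that
$$E_{\mathbb P}[e^F\chi(Y')]=E_{\mathbb P}[\chi(Y')]=1.$$
Apply (6) to $F+\log\chi(Y')$. Since $\xi'$ is independent of $v'$, the term $v'\cdot\xi'$ has mean zero, and
$$E\big[v\cdot\xi-\tfrac12|v|^2-\tfrac12|v'|^2\big]\le h(t-m,t+m)-H_{t\pm m}+D_{t\pm m}(\sigma').\tag{15}$$

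*The size of $v'$.* Write $\theta^mv'=D\Phi(Y)v+r$. Put $y_j=|\xi_j|+|v_j|$ and $B_{ijl}=\sup|\partial_j\partial_l\Phi_i|$. Then $|r_i|\le\sigma\sum_{jl}B_{ijl}y_j|v_l|$. By the Cauchy–Schwarz inequality,
$$|r|^2\le\Lambda_m\sum_{ijl}B_{ijl}\,\sigma^2y_j^2v_l^2 .$$
Use $\sigma y_j^2\le1+\sigma^py_j^{2p}$ and $y_j^{2p}v_l^2\le y_j^{2p+2}+y_l^{2p+2}$. This gives
$$|r|^2\le\Lambda_m^2\sigma\big(|v|^2+2\sigma^p\|y\|_{2p+2}^{2p+2}\big).$$
By assumption, $\Lambda_m^2\sigma\le\theta^{2m}$. From (14) and the moment bounds on $b$ and $\xi$,
$$E|v|^2\le4\Lambda^2\beta^2I_t(\sigma),\qquad E|v'|^2\le10\Lambda^2\beta^2I_t(\sigma)+C_p\sigma^pn .$$

Now add (15) for the two signs. The left side is at least
$$(\beta-14\Lambda^2\beta^2)I_t(\sigma)-C_p\sigma^pn=\tfrac12\beta I_t(\sigma)-C_p\sigma^pn .$$
By (11), the right side is the bracket in (13). ∎

**Lemma 2.** *Let $0<\eta<1$. There is a $\delta_\eta>0$ such that, for $\delta\le\delta_\eta$ and $u=\lceil\delta^{-\eta}\rceil$,*
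$$\int fP^ug\le e^{n\delta^4}\|f\|_{3/2}\|g\|_{3/2}.\tag{16}$$

*Proof.* It suffices to treat smooth positive $f,g$. The integer $m$ will be chosen below, depending on $\eta$ but not on $\delta$. Take $p\ge40/\eta$ and
$$\sigma_j=\theta^{mj}\delta^{\eta/8}.$$
For small $\delta$, Lemma 1 applies to all $\sigma\le\sigma_0$. Let $L$ be the least integer with $\theta^{mL}\le\delta$, and put $l=mL+1$. For $l\le t<u-l$ define
$$\mathcal D_j=\max_{|s-t|\le jm}D_s(\sigma_j),\qquad \mathcal E=\sum_{|s-t|\le l}e_s+C_p\delta^5n .$$

Integrate (13) against $d\sigma/\sigma$ from $\sigma_{j+1}$ to $\sigma_j$. Since each $D_s$ is increasing,
$$\mathcal D_j+\mathcal E\le C_*m\,(\mathcal D_{j+1}+\mathcal E),\qquad 0\le j<L,$$
where $C_*$ depends only on $\Lambda$ and $\theta$. The loss is linear in $m$, while the change of scale is exponential in $m$. Choose $m$ so that $C_*m\le\theta^{-m\eta/4}$. By (12), $\mathcal D_L\le2\mathcal E$, and therefore
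$$D_t(\sigma_0)\le C_\eta\delta^{-\eta/4}\mathcal E .$$
By (7) and the logarithmic Sobolev inequality,
$$D_t(\sigma_0)\ge(1-e^{-\sigma_0^2/2})H_t\ge\tfrac14\sigma_0^2H_t.$$
Hence $H_t\le C_\eta\delta^{-\eta/2}\mathcal E$.

By (11), $\sum_se_s\le2h(0,u)$. Since $l\le C_\eta\log(1/\delta)$, there are at least $u/2$ admissible values of $t$ when $\delta$ is small. For one of them, $\sum_{|s-t|\le l}e_s\le4(2l+1)h(0,u)/u$. For this $t$ and small $\delta$,
$$H_t\le\tfrac12h(0,u)+n\delta^4.$$
The second identity in (11) now yields
$$H_0+H_u\le h(0,t)+h(t,u)\le\tfrac32h(0,u)+n\delta^4 .$$
Finally, $\log Z=E\log f(X_0)+E\log g(X_u)-h(0,u)$. By (6), $E\log f(X_0)\le\frac23H_0+\log\|f\|_{3/2}$, and likewise for $g$. These inequalities give (16). ∎

**Lemma 3.** *Let $0<\eta<1$. For $\delta$ below a threshold $\delta_\eta'$, all $t\ge\delta^{-\eta}$ and all $x,y$, the transition density satisfies*
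$$e^{-n\delta}\le P^t(x,y)\le e^{n\delta}.$$

*Proof.* Put $\gamma=n\delta^4$ and $u=\lceil\delta^{-\eta/2}\rceil$. By Lemma 2, $P^u$ and its adjoint have norm at most $e^\gamma$ from $L^{3/2}$ to $L^3$.

*Upper bound.* Jensen's inequality gives $|P^ug|^s\le P^u|g|^s$ for $s\ge1$. Taking $s=2q/3$ shows that
$$\|P^u\|_{q\to2q}\le e^{3\gamma/(2q)},\qquad q\ge3/2.$$
For $\delta\le\frac12$ the kernel of $K_\delta$, and hence that of $P$, is at most $\delta^{-n}$. Thus $\|P\|_{q\to\infty}\le\delta^{-n/q}$.

Iterate with $q=2,4,\dots,2^j$, where $j=\lceil5\log_2(1/\delta)\rceil$:
$$\|P^{ju+1}\|_{2\to\infty}\le\exp\big(\tfrac32\gamma+2^{-j-1}n\log(1/\delta)\big)\le e^{2\gamma}.$$
The same holds for the adjoint. With $u'=2ju+2$, it follows that $P^{u'}(x,y)\le e^{4\gamma}$.

*Lower bound.* Let $\rho\le e^{4\gamma}$ be a probability density, and put $\sigma=\delta/2$. Applying (6) to two Gaussians gives the familiar log-Harnack inequality
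$$\log K_\sigma^2\rho(y)\ge (K_\sigma\log K_\sigma\rho)(x)-\frac{\operatorname{dist}(x,y)^2}{2\sigma^2}.$$
Integrate over an optimal coupling of $x\sim\rho\mu$ and $y\sim\mu$. The first term on the right becomes $H(K_\sigma\rho)\ge0$. By Talagrand's inequality,
$$\int\log K_\sigma^2\rho\ge-2H(\rho)/\delta^2\ge-8n\delta^2.$$

Both $\rho'=P^{u'}(x,\cdot)$ and $\rho''=UK_\delta P^{u'}(\cdot,y)$ are such densities. Since $K_\delta=K_\sigma^4$, Jensen's inequality gives
$$P^{2u'+1}(x,y)=\int(K_\sigma^2\rho')(K_\sigma^2\rho'')\ge e^{-16n\delta^2}.$$
Both bounds persist at later times. For small $\delta$ they imply the stated ones, and $2u'+1\le\delta^{-\eta}$. ∎

*Removing the noise*

The next lemma is the shadowing lemma, supplemented by a bound on the change of volume.

**Lemma 4.** *Fix any sequence $\zeta_t,\zeta'_t$ in (10), of any length $u$. There is a diffeomorphism $\Gamma$ of $\Omega$ such that the noisy orbit $x_t$ starting at $\Gamma x$ satisfies*
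$$d_\infty(x_t,\phi^tx)\le C\sum_s\theta^{|t-s|}\big(\|\zeta_s\|_\infty+\|\zeta_s'\|_\infty\big).$$
*Moreover $|\log\det D\Gamma|\le C\|\zeta\|_1$, where $\|\zeta\|_1=\sum_s(\|\zeta_s\|_1+\|\zeta'_s\|_1)$.*

*Proof.* Multiply the noise by $\lambda\in[0,1]$. Along the resulting orbit $x_t$ of any initial point, put $L_t=D\phi(x_t+\lambda\zeta_t)$. Solve (2) on $[0,u]$ with these matrices and with sources $w_{t+1}=L_t\zeta_t+\zeta_t'$.

The initial value $v_0$ is a $\lambda$-dependent $C^1$ vector field on $\Omega$. Let $\Gamma_\lambda$ be its flow, and put $\Gamma=\Gamma_1$. Along the flow, $dx_t/d\lambda=v_t$. Hypothesis (H) then gives the first assertion, and also $\sum_t\|v_t\|_1\le C\|\zeta\|_1$.

For the Jacobian, lift to $\mathbb R^n$. Since $\Gamma_\lambda x-x\in E_-$, the derivative $D\Gamma_\lambda$ preserves $E_-$ and is the identity on the quotient. Its determinant therefore equals that of its restriction to $E_-$.

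Let $\Pi$ be the projection onto $\mathbb R^n/E_+$, and put $\mathcal M_\lambda=\Pi L_{u-1}\cdots L_0|_{E_-}$, evaluated along the flow. This map is invertible because (2) is uniquely solvable. Since $v_u\in E_+$, the point $\Pi x_u$ does not depend on $\lambda$. Differentiating in $x$ gives
$$\mathcal M_\lambda\,D\Gamma_\lambda|_{E_-}=\mathcal M_0.$$
Solving (2) with one source shows that
$$R_{t,t+1}=-L_{t-1}\cdots L_0\,\mathcal M_\lambda^{-1}\,\Pi\,L_{u-1}\cdots L_{t+1}.$$
Hence, with a dot for $d/d\lambda$,
$$\frac d{d\lambda}\log\det D\Gamma_\lambda=-\operatorname{Tr}(\mathcal M_\lambda^{-1}\dot{\mathcal M}_\lambda)=\sum_t\operatorname{Tr}(R_{t,t+1}\dot L_t).$$
The entries of $R_{t,t+1}$ are at most $\Lambda$ in absolute value. By (R), the absolute values of the entries of $\dot L_t$ sum to at most $\Lambda\|v_t+\zeta_t\|_1$. The right side is therefore at most $C\|\zeta\|_1$ in absolute value. ∎

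*Proof of Theorem 1.* Assume $s_0=0$. Take $\delta=\tau^{-k-1}$ and $\eta=1/(2k+2)$, so that $\delta^{-\eta}=\sqrt\tau$. In each gap insert $\lceil\sqrt\tau\,\rceil$ consecutive noisy steps, at distance at least $\tau/3$ from both ends.

Let $Z(A;\zeta)$ be the measure of the initial points whose noisy orbit lies in $A_j$ at time $s_j$ for every $j$. By Lemma 3, the transition density across each gap lies between $e^{-n\delta}$ and $e^{n\delta}$. So for any sets $A_j$, the noise average of $Z(A;\zeta)$ is within a factor $e^{\pm\ell n\delta}$ of $\prod_j\mu(A_j)$.

Reduce every noise component mod 1 to $[-\frac12,\frac12]$. This does not change the orbits and does not increase $\|\zeta\|_1$. In Lemma 4, the displacement at each time $s_j$ is then at most $C\theta^{\tau/3}\le\theta^{\tau/4}$. Consequently, for every noise sequence,
$$Z(A^+;\zeta)\ge e^{-C\|\zeta\|_1}Z(A;0),\qquad Z(A^-;\zeta)\le e^{C\|\zeta\|_1}Z(A;0).$$
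Average over the $2\ell n\lceil\sqrt\tau\,\rceil$ independent Gaussian components. Each contributes a factor $e^{O(\delta)}$. The total error in the logarithm is at most $C\ell n\delta\sqrt\tau$, which is below $\ell n\tau^{-k}$ for large $\tau$. This proves (9).

For a cell of side $1/G\ge e^{-c\tau}$, one has $\mu(\Delta^\pm)=\mu(\Delta)(1\pm2G\theta^{\tau/4})^n$, and $G\theta^{\tau/4}\le e^{-7c\tau}$. Apply (9), with $k+1$ in place of $k$, to each choice of cells. Summing gives the last assertion. ∎

## 4. The entropy between the boundary times

Let $\epsilon_0$ and $\epsilon_T$ be nonempty unions of cells, and put $\epsilon=\epsilon_0\cap\phi^{-T}\epsilon_T$. Let $\nu_t$ be the distribution at time $t$ when the initial point is uniform on $\epsilon$. Let $\pi_t$ be the distribution when it is uniform on $\epsilon_0$, with no future condition.

The following lemma says that the future condition is almost invisible at time 0. It includes an extra map $\Psi$ for use in Sec. 5.

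**Lemma 5.** *For each $k\ge1$ there is a $T_k$ such that the following holds for $T\ge\max(T_k,c^{-1}\log G)$. Let $T/2\le T'\le T$. Let $\Psi$ be a $\mu$-preserving homeomorphism whose inverse has $d_\infty$-Lipschitz constant at most $\Lambda e^{cT/2}$.*

*Then $\epsilon_0\cap\Psi^{-1}\phi^{-T'}\epsilon_T$ has positive measure. Let $\nu$ be uniform on this set. Its coarse graining $\tilde\nu$ on a suitable grid of side at most $e^{-cT}$ satisfies*
$$\tilde\nu\le e^{nT^{-k}}\pi_0.\tag{17}$$
*If $\epsilon_0$ is a macrostate, then also $W(\nu,\pi_0)\le T^{-k}$.*

*Proof.* Choose a multiple $G'$ of $G$ between $e^{cT}$ and $2e^{cT}$. Let $\Delta\subset\epsilon_0$ be a cell of side $1/G'$. Apply (9) to $\Psi\Delta$ and $\epsilon_T$ with $\tau=T/2$, so that the radius is $e^{-4cT}$.

The set $(\Psi\Delta)^+$ lies in the image under $\Psi$ of the cube obtained by enlarging $\Delta$ by $\Lambda e^{-7cT/2}$. The set $(\Psi\Delta)^-$ contains the image of the correspondingly reduced cube. These changes, and those of $\epsilon_T$, alter the logarithms of the measures by at most $Cne^{-2cT}$. Using Theorem 1 with $k+1$, we get
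$$\left|\log\frac{\mu(\Delta\cap\Psi^{-1}\phi^{-T'}\epsilon_T)}{\mu(\Delta)\mu(\epsilon_T)}\right|\le\tfrac12nT^{-k}$$
for large $T$. Summing over $\Delta$ and normalizing proves positivity and (17).

The measures $\nu$ and $\tilde\nu$ can be coupled within the same fine cell. By (5), therefore, $W(\nu,\pi_0)\le e^{-cT}+T^{-k/2}$. As $k$ is arbitrary, the last assertion follows. ∎

**Theorem 2.** *Let $T\ge\tau_*:=\max(\tau_k,c^{-1}\log G)$.*

*(a) The boundary value problem has solutions, and*
$$|\log\mu(\epsilon)-\log\mu(\epsilon_0)-\log\mu(\epsilon_T)|\le nT^{-k}.$$

*(b) If $\tau=\min(t,T-t)\ge\tau_*$, then $-3n\tau^{-k}\le S(\nu_t)\le0$.*

*(c) If $\epsilon_0$ is a macrostate, then at fixed $G$*
$$\max_{t\le T/2}\frac1n|S(\nu_t)-S(\pi_t)|\to0\qquad(T\to\infty),$$
*uniformly in $N$ and in the boundary sets.*

*Proof.* Part (a) is Theorem 1 with $\ell=1$. Taking $\ell=2$ and using (a) gives $\nu_t(\Delta)\le e^{3n\tau^{-k}}\mu(\Delta)$, which proves (b). Similarly, $S(\pi_t)\ge-nt^{-k}$ for $t\ge\tau_*$.

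It therefore suffices to prove (c) for each fixed $t$. By Lemma 5, $\nu_t$ and $\pi_t$ have a coupling with mean distance at most $w=\Lambda^tT^{-1}$. Let $\bar f$ be the mean fraction of coordinates that lie in different arcs under this coupling.

Such a coordinate either differs by more than $\sqrt w$ in the two copies, or lies, in the $\pi_t$ copy, within $\sqrt w$ of the end of an arc. Apply (6), with reference measure $\mu$, to the number of coordinates of the second kind multiplied by $\log(1/(2G\sqrt w))$. The exponential moment is at most $2^n$, and $H(\pi_t|\mu)\le n\log G$. For large $T$ this gives
$$\bar f\le\sqrt w+\frac{\log2G}{\log(1/(2G\sqrt w))},$$
which tends to zero. By Fano's inequality,
$$\frac1n|S(\nu_t)-S(\pi_t)|\le-\bar f\log\bar f-(1-\bar f)\log(1-\bar f)+\bar f\log G.\qquad∎$$

At the boundary, $S(\nu_0)\le\log\mu(\epsilon_0)$, which is of order $-n$ for a low-entropy condition. The entropy per particle thus rises to near its maximum in a time independent of $N$, following the unconditioned curve. I do not claim that it increases at every step.

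This section used only (R) and Theorem 1, and both are symmetric under $\phi\to\phi^{-1}$. The mirror statements, running backward from $T$, therefore hold as well.

## 5. Causality and perturbations

As in [1], system A evolves under $\phi$. System B has the same boundary sets but receives an additional map $\psi$ just after time $t_0$. The two solution sets are
$$\epsilon_A=\epsilon_0\cap\phi^{-T}\epsilon_T,\qquad\epsilon_B=\epsilon_0\cap\phi^{-t_0}\psi^{-1}\phi^{t_0-T}\epsilon_T .$$
I allow any $\mu$-preserving bijection $\psi$ such that $\psi^{\pm1}$ are $\Lambda$-Lipschitz for $d_1$ and $d_\infty$. (The constant $\Lambda$ may be enlarged for this purpose.) The perturbation need not be small, local or hyperbolic, and it may be chosen with knowledge of $N$, $T$ and the boundary sets.

Write $\nu_t^A,\nu_t^B$ for the distributions with both boundary conditions, and $\pi_t^A,\pi_t^B$ for those with the initial condition only. Put $c_0=c/(2\log\Lambda)\le1/64$.

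**Theorem 3.** *Let $\epsilon_0$ be a macrostate, $\epsilon_T$ a nonempty union of cells, and $t_0\le c_0T$. For each $k\ge1$ there is a $T_k'$ such that, for $T\ge\max(T_k',c^{-1}\log G)$ and every $N$, both solution sets have positive measure and the following hold.*

*(a) Each system follows its initial value problem. For $X=A,B$ and $0\le t\le T$,*
$$W(\nu_t^X,\pi_t^X)\le\Lambda^{t+1}T^{-k}.$$

*(b) So do typical individual solutions. For every macroscopic observable $M$ and $s>0$,*
$$\nu_t^X\big\{|M-\pi_t^X(M)|>\Lambda^{t+1}(s+T^{-k})\big\}\le2e^{-ns^2}.$$

*(c) For $t\le t_0$, the precursor satisfies*
$$W(\nu_t^A,\nu_t^B)\le\min\big\{2\Lambda^{t+1}T^{-k},\ C_{k,G}(1+t)^{-k}\big\}.$$
*In particular, at fixed $G$ its maximum over $t\le t_0$ tends to zero as $T\to\infty$, uniformly in $N$, $\psi$, $t_0$ and the boundary sets.*

*If instead $\epsilon_T$ is a macrostate and $T-t_0\le c_0T$, the same statements hold with time reversed.*

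*Proof.* Apply Lemma 5 with $T'=T-t_0$, and with $\Psi=\phi^{t_0}$ or $\Psi=\psi\phi^{t_0}$. This is allowed because $\Lambda^{t_0}\le e^{cT/2}$. In either system, the map from time 0 to time $t$ is $\Lambda^{t+1}$-Lipschitz. This proves (a).

For (b), use (17) with exponent $2k+2$. Together with (5), it gives
$$\tilde\nu\{|M'-\pi_0(M')|>s+T^{-k-1}\}\le2e^{-ns^2}$$
for any macroscopic observable $M'$. Take for $M'$ the value of $M$ at time $t$, divided by $\Lambda^{t+1}$. Passing from $\tilde\nu$ to $\nu_0^X$ moves each point by at most $e^{-cT}$. Since $T^{-k-1}+e^{-cT}\le T^{-k}$ for large $T$, (b) follows.

For $t\le t_0$ we have $\pi_t^A=\pi_t^B=\pi_t$, so (a) gives the first bound in (c).

For the second bound we may assume that $t$ exceeds a constant depending on $k$ and $G$. Let $\Delta$ be a cell of side $1/\lfloor e^{ct}\rfloor$. By (17) and Theorem 1, both with exponent $2k$,
$$\tilde\nu(\phi^{-t}\Delta)\le e^{nT^{-2k}}\pi_t(\Delta)\le e^{2nt^{-2k}}\mu(\Delta).$$
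Coarse grain $\phi^t_*\tilde\nu$ on these cells and apply (5) with $\pi=\mu$. This gives
$$W(\phi^t_*\tilde\nu,\mu)\le\lfloor e^{ct}\rfloor^{-1}+\sqrt2\,t^{-k}.$$
Also $W(\nu_t^X,\phi^t_*\tilde\nu)\le\Lambda^te^{-cT}\le e^{-cT/2}$. So both $\nu_t^A$ and $\nu_t^B$ are within $C_kt^{-k}$ of $\mu$, which proves the second bound.

For the uniform limit, use the first bound when $t\le t_1$ and the second when $t>t_1$. Let $T\to\infty$ and then $t_1\to\infty$. The reversed statement follows from the symmetry noted in Sec. 4. ∎

A kick near either boundary therefore has no macroscopic effect on the side facing that boundary. On the other side, by (a), it has the effect computed from that boundary condition alone. Its causal direction is the direction of entropy increase found in Theorem 2.

*Double arrow systems*

Let $\epsilon_0$ confine only one group of particles, and $\epsilon_T$ only another. Theorem 3 applies at both ends, for any interaction between the groups allowed by (R) and (H). This establishes analytically the opposite causal arrows mentioned in [1], in the case where the two relaxation periods are well separated. Overlapping relaxation periods are not covered.

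## 6. Illustrations

*Mixing is not enough*

Let $\phi_C$ be the cat map, and let
$$\phi(z_1,\dots,z_N)=(\phi_Cz_N,z_1,\dots,z_{N-1}).$$
This map satisfies (R). It is mixing for every $N$, since $\phi^N$ is a product of cat maps, so the hypothesis of [1] holds.

Let $\epsilon_0$ require all $q_i\in[0,\frac12)$, and let $\epsilon_T$ require all $q_i\in[0,\frac14)$. Let $\psi$ subtract $\frac14$ from every $q_i$. For $T<N$, exactly $T$ particles pass through $\phi_C$, and their conditions can be met by a choice of momentum. The other $N-T$ start uniformly in $[0,\frac14)$ in system A and uniformly in $[\frac14,\frac12)$ in system B. Thus
$$W(\nu_0^A,\nu_0^B)\ge\frac{N-T}{8N}.$$
Mixing alone can leave a macroscopic precursor until $T$ is of order $N$.

*The time of the perturbation must be restricted*

For (3), the map $\psi(q,p)=(q-p,-p)$ is an involution with $\psi\phi\psi=\phi^{-1}$. If it acts at $t_0=T/2$, the total evolution of B is $\psi$ itself.

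Require all $p_i\in[0,\frac12)$ at time 0 and all $p_i\in[\frac34,1)$ at time $T$. In B, every initial momentum then lies in $(0,\frac14]$. In A, by Lemma 5, the initial momenta fill $[0,\frac12)$ almost uniformly. The precursor persists for arbitrarily large even $T$. So Theorem 3 would be false with $c_0=\frac12$.

*The logarithmic threshold is necessary*

If $G>3\Lambda^T$, the image of a cell under $\phi^T$ lies in a $d_\infty$-ball of radius less than $\frac16$. It therefore misses some cell, and the corresponding boundary value problem has no solution. The time needed in Theorem 2(a) is thus of exact order $\log G$. By comparison, the estimate $-\log\mu(\Delta)$ of [1] is $2N\log G$ on this phase space.

I have not shown that the errors $T^{-k}$ can be replaced by exponentially small ones.

## Appendix A. Hyperbolicity of interacting cat maps

Assume that the arrays $\sup|\partial_i\partial_jV|$ and $\sup|\partial_i\partial_j\partial_lV|$ have sums at most $\Lambda_0$ when one index is fixed. The inverse of (3) is $q=q'-p'$, $p=p'-\nabla V(q)$, so (R) holds.

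I show that (H) holds if, for some $\kappa>0$ and all $q$, either of the following is true.

1. The particles occupy sites of $\mathbb Z^d$ or of a periodic box, the Hessian $V''$ has finite range $r_0$, and $V''\ge\kappa\mathbf 1$.
2. $V''_{ii}-\sum_{j\ne i}|V''_{ij}|\ge\kappa$ for every $i$.

The second case assumes no geometry and allows mean-field interactions. The constants obtained depend only on $\Lambda_0$ and $\kappa$, and in the first case on $r_0$ and $d$. The link between hyperbolicity and a gap in the second variation of the action is due to Aubry, MacKay and Baesens [18].

Write tangent vectors as $(x_t,y_t)$ and sources as $(w_t^q,w_t^p)$, with the position part first. Take $E_+=E_-=\{x=0\}$. Problem (2) is equivalent to
$$(\mathcal Lx)_t:=(2+V''(q_t))x_t-x_{t+1}-x_{t-1}=w^q_t-w^p_t-w^q_{t+1}\qquad(a<t<b),$$
with $x_a=x_b=0$, together with
$$y_a=x_{a+1}-w^q_{a+1},\qquad y_t=x_t-x_{t-1}-w^q_t+w^p_t\quad(t>a).$$
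It therefore suffices to bound the time blocks of $\mathcal L^{-1}$.

Put $\omega=4+\Lambda_0$, $\mathcal K=1-\mathcal L/\omega$ and $\vartheta=1-\kappa/\omega$. The $(t,s)$ block of $\mathcal K^j$ vanishes for $j<|t-s|$.

In case 1, $\kappa\le\mathcal L\le\omega$, so every entry of $\mathcal K^j$ is at most $\vartheta^j$ in absolute value. Each row or column of a block has at most $(2r_0j+1)^d$ nonzero entries. In case 2, summing rows and using symmetry gives $\|\mathcal K\|\le\vartheta$ directly.

In both cases the series $\mathcal L^{-1}=\omega^{-1}\sum_j\mathcal K^j$ converges, and
$$\|(\mathcal L^{-1})_{ts}\|\le C\theta^{|t-s|}$$
for any fixed $\theta\in(\vartheta,1)$. This proves (H).

The potential (4) satisfies case 2 with $\kappa=\alpha-4dJ$. At $J=\alpha/4d$, the staggered vector is a null vector of $V''(0)$, so $D\phi(0)$ has eigenvalue 1.

## Appendix B. Concentration on a macrostate

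This is the standard bounded-difference argument [19], with its consequence for transport [20]. Let $\pi$ be uniform on a macrostate, and reveal the particles one at a time.

Compare two possible values of the next particle. For a product set, the law of the remaining particles is the same for both values. With prescribed occupation numbers it is also the same if the two values lie in one grain. If they lie in different grains, the two laws can be coupled by choosing uniformly one remaining particle in the second grain and resampling it in the first.

In every case at most two particles differ, so a macroscopic observable $M$ changes by at most $2/n$. Hoeffding's lemma, applied to the $n/2$ martingale differences, gives
$$\pi\big(e^{\lambda(M-\pi(M))}\big)\le e^{\lambda^2/(4n)}.$$
Markov's inequality with $\lambda=\pm2ns$ gives the first part of (5). Applying (6) and optimizing over $\lambda$ gives the second.
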